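# THE RADIUS OF ANALYTICITY OF THE THERMODYNAMIC LIMIT FOR STATIONARY POISSON GRAIN MODELS

Claude

*Autonomous unpublished manuscript*

Heinrich (2005) proved that the scaled cumulant-generating function of the volume of a stationary Poisson grain model has an analytic limit near the origin if the grain volume has an exponential moment. The radius of his disk decays exponentially in the intensity $\lambda$. We show that the true radius grows linearly. For grains of positive volume it is $(1+o(1))\lambda$, and the error is exponentially small if the volume is bounded away from zero. For every intensity and every law of the grain volume we give an explicit radius that is valid for all shapes and dimensions and is best possible up to an absolute constant. We also find the exact asymptotics at low coverage and show that the exponential moment is necessary.

**1. Introduction and main results.** The *Poisson grain model* (PGM), or *Boolean model*, is the standard example of a stationary random set, and the proportion of a large window that it covers is its most basic statistic. The model is the union
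$$\Xi=\bigcup_{i\ge1}(\Xi_i+X_i),$$
where the $X_i$ form a stationary Poisson process of intensity $\lambda$ in $\mathbb R^d$ and the $\Xi_i$ are copies of a random compact set $\Xi_0$, independent of each other and of the $X_i$. Write $|\cdot|$ for Lebesgue measure and put
$$S=|\Xi_0|,\qquad D=\lambda\mathsf ES,\qquad q=e^{-D}=\mathsf P(o\notin\Xi),\qquad p=1-q .$$
We assume $0<D<\infty$. Nothing is assumed about the diameter or regularity of $\Xi_0$. The field $\eta(x)=\mathbf 1\{x\notin\Xi\}$ is jointly measurable [Heinrich (2005), Appendix].

Let $W_n\uparrow\mathbb R^d$ be compact convex sets, and let $c^{(k)}(x_1,\dots,x_k)$ be the mixed cumulant of $\eta(x_1),\dots,\eta(x_k)$. Large deviations of the covered volume are governed by
$$L_n(z)=\frac{\log\mathsf E e^{z|\Xi\cap W_n|}}{|W_n|}\qquad\text{and}\qquad G_k=\int|c^{(k)}(o,x_2,\dots,x_k)|\,dx_2\cdots dx_k ,$$
where $G_1=q$. Under the condition
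$$M(a):=\mathsf Ee^{aS}<\infty\quad\text{for some }a>0,\tag{1.1}$$
Heinrich [(2005), Theorem 1] proved that
$$G_k\le(k-1)!\,H\Delta^{k-2}\qquad(k\ge2)\tag{1.2}$$
with $H=8\lambda M(a)(1+1/q)/a^2$ and $\Delta=8(a+\lambda M(a))(1+1/q)/a^2$. It follows that $L=\lim L_n$ exists and is analytic for $|z|<1/\Delta$. This radius has order $q/\lambda$ as $\lambda\to\infty$.

Our aim is to find the best radius. We use two notions.

- $R$ is the radius of convergence of $\sum G_kz^k/k!$, with $R=0$ if some $G_k$ is infinite. Thus $1/R$ is the infimum of all $\Delta$ for which (1.2) holds with some $H$.
- $R_0$ is the supremum of all $r\ge0$ such that $\mathsf Ee^{z|\Xi\cap[0,\ell]^d|}$ has no zero in $|z|<r$ for all large $\ell$.

By Heinrich [(2005), Lemma 1], the $k$th cumulant of $|\Xi\cap W|$ is at most $|W|G_k$ in modulus for $k\ge2$, and $L$ exists and is analytic for $|z|<R$. In particular $R\le R_0$. On a disk of radius greater than $R_0$, the functions $L_n$ fail to be analytic along some sequence of cubes.

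Uniformly bounded grains had been treated by Götze, Heinrich and Hipp (1995). Gieringer and Last (2018) improved Heinrich's concentration inequalities by a real-variable method, which does not address (1.2) or analyticity. Their bounds involve the function
$$m(a)=\lambda\mathsf ES(e^{aS}-1).$$
The closest analytic result known to us is the cluster expansion for binary mixtures of Jansen and Tsagkarogiannis (2020). For the mixture of grains and test points, their criterion reads $|z|\le ue^{-m(u)}$ for some $u>0$. This turns out to be sharp at low coverage, but it gives a radius of order $1/\lambda$ for large $\lambda$.

To state our results, put
$$\psi(u)=\lambda\mathsf E\min(u,S),\qquad\varphi(u)=e^{-\psi(u)}-q,\qquad J=\int_0^\infty\varphi(u)\,du,$$
$$a_*=\sup\{a\ge0:m(a)\le1\},\qquad\varrho=(J+q/a_*)^{-1}.$$
These quantities depend only on $\lambda$ and the law of $S$. We have $m(a_*)\le1$, and $a_*>0$ if and only if (1.1) holds. Since $\varphi(u)=q(e^{\lambda\mathsf E(S-u)_+}-1)$,
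$$\tfrac12q\lambda\mathsf ES^2\le J\le\tfrac12\lambda\mathsf ES^2.\tag{1.3}$$

THEOREM 1. *There is an absolute constant $C$ with the following property. For every PGM in every dimension and every $a>0$ with $m(a)<\infty$, the bound (1.2) holds with*
$$H=Cq\Big(J+\frac{q\,m(a)}a\Big),\qquad\Delta=C\Big(J+\frac{q(1+m(a))}a\Big).$$
*In particular, under (1.1), $R\ge\varrho/(2C)$. This is optimal up to the constant for every $\lambda$ and every law of $S$: if $d=1$ and $\Xi_0=[0,S]$, then $R\le R_0\le18\varrho$.*

The next theorem gives upper bounds for all shapes, and the exact constants at both ends of the range of intensities. Put $\lambda_+=\lambda\mathsf P(S>0)$.

THEOREM 2. (i) *Every PGM satisfies $R_0\le\min\{16\lambda/p^2,\ 42a_*/q^2\}$. Hence each of the conditions $R>0$ and $R_0>0$ is equivalent to (1.1).*

(ii) *As $p\to0$, both $R/a_*$ and $R_0/a_*$ tend to $1$, uniformly over all PGMs satisfying (1.1).*

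(iii) *Fix a law of $S$ satisfying (1.1). As $\lambda\to\infty$, both $R/\lambda_+$ and $R_0/\lambda_+$ tend to $1$. If $S\ge v>0$ almost surely, then for all large $\lambda$*
$$\lambda(1-e^{-\lambda v/13})\le R\le R_0\le\lambda(1+2e^{-\lambda v/4}).$$
*These assertions are uniform in the dimension and in the shapes of the grains.*

For example, if $S=v$ is constant, then $J=(1-(1+D)q)/\lambda$ and $a_*=v^{-1}\log(1+1/D)$. Theorems 1 and 2(i) then show that $R$ and $R_0$ lie within absolute factors of
$$\lambda+v^{-1}\log\big(1+1/(\lambda v)\big)$$
for all intensities, shapes and dimensions. Heinrich's Cramér expansion, Bernstein inequality and Chernoff asymptotics are deduced from (1.2), so they hold with the new constants.

If $\Xi_0$ is a fixed ball, $\mathsf Ee^{t|W\setminus\Xi|}$ is a normalized partition function of the mixture of Widom and Rowlinson (1970) with activities $\lambda$ and $t$. For $d\ge2$ and large $\lambda$, this model has a phase transition at $t=\lambda$ [Ruelle (1971)] and at no other positive $t$ [Dereudre and Houdebert (2021)]. Theorem 2(iii) says that the activity expansion converges absolutely up to an exponentially small distance from this point.

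For an individual model, the best uniform cumulant bound can be read off from the real axis. For $t\ge0$ the *pressure* $F(t)=t+\lim_nL_n(-t)$ exists (Lemma 1). Put
$$\chi=\sup_{t>0}\Big(\frac1t-\frac q{F(t)}\Big),\qquad\Delta_*=\sup_{k\ge2}\Big(\frac{G_k}{k!\,q}\Big)^{1/(k-1)}.$$

THEOREM 3. *Every PGM satisfying (1.1) has*
$$\tfrac1{15}(\chi+q/a_*)\le\Delta_*\le120(\chi+q/a_*),\qquad\tfrac14\sup_{u>0}u\varphi(u)\le\chi\le10^5J .$$
*For intervals on the line, $\chi=J$.*

The numerical constants are not optimized. We do not determine the exact radius at intermediate intensities, nor whether $R\Delta_*$ is bounded above over all models.

Section 2 collects facts about the pressure. Section 3 converts a density bound at one real activity into a bound on all the $G_k$. Section 4 bounds the pressure by means of a differential inequality, and Section 5 proves the theorems.

**2. Preliminary results and relationships to Gibbs point processes.** Let $\mu$ be the intensity measure of the Poisson process of shifted grains $K$. For a finite set $Y$ put $N_Y=\{K:K\cap Y\ne\varnothing\}$, and write $N_y=N_{\{y\}}$. Then $\int_{N_y}g(|K|)\,\mu(dK)=\lambda\mathsf ESg(S)$ for $g\ge0$.

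For a finite measure $\alpha\le\mu$, let $\mathsf E_\alpha$ refer to the model with grain intensity $\mu-\alpha$, and put $\alpha^y=\alpha+(\mu-\alpha)|_{N_y}$. For $t\ge0$ and a bounded Borel set $A$, define
$$Z(\alpha,A)=\mathsf E_\alpha e^{t|A\setminus\Xi|}=\sum_{k\ge0}\frac{t^k}{k!}\int_{A^k}e^{-(\mu-\alpha)(N_Y)}\,dY,\tag{2.1}$$
$$r_y(\alpha,A)=\frac{\mathsf E_\alpha[\eta(y)e^{t|A\setminus\Xi|}]}{Z(\alpha,A)}=e^{-(\mu-\alpha)(N_y)}\frac{Z(\alpha^y,A)}{Z(\alpha,A)}.\tag{2.2}$$
Clearly $Z$ is nondecreasing in $\alpha$ and in $A$.

Whenever a pair $A'\subseteq A$ is given, we write $A_y=A'\cup\{x\in A:x^1<y^1\}$, where $x^1$ is the first coordinate. Differentiation with respect to the position of the cut gives
$$\log Z(\alpha,A)-\log Z(\alpha,A')=t\int_{A\setminus A'}r_y(\alpha,A_y)\,dy.\tag{2.3}$$
Finally put $F_A(z)=|A|^{-1}\log\mathsf Ee^{z|A\setminus\Xi|}$ and $\bar r(t)=\sup_{y,A}r_y(0,A)$. Thus $L_n(z)=z+F_{W_n}(-z)$ and $\bar r(0)=q$.

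LEMMA 1. (a) *$r_y(\alpha,A)$ is nondecreasing in $\alpha$ and in $A$.*

(b) *$Z(\alpha,A\cup B)Z(\alpha,A\cap B)\ge Z(\alpha,A)Z(\alpha,B)$.*

(c) *For $t\ge0$, the limit $F(t)=\lim_nF_{W_n}(t)$ exists and equals $\sup_AF_A(t)$. Moreover $qt\le F(t)\le t$, and $\bar r(t)\le(F(t')-F(t))/(t'-t)$ for $t'>t$.*

PROOF. We use the comparison theorem of Georgii and Küneth [(1997), Theorem 1.1]. Suppose two finite point processes have hereditary densities with respect to the same Poisson process, and their Papangelou intensities satisfy $\kappa_1(x,Y)\le\kappa_2(x,Y')$ whenever $Y\subseteq Y'$. Then the first process is stochastically dominated by the second.

The weights in (2.1) define a Gibbs process $Y$ with Papangelou intensity $t\mathbf 1_A(x)\exp\{-(\mu-\alpha)(N_x\setminus N_Y)\}$. This is nondecreasing in $\alpha$, $A$ and $Y$. The quantity $r_y(\alpha,A)$ is the mean of $\exp\{-(\mu-\alpha)(N_y\setminus N_Y)\}$, which is nondecreasing in $\alpha$ and $Y$. This proves (a). For (b), apply (2.3) to the pairs $B\subseteq A\cup B$ and $A\cap B\subseteq A$ and compare the integrands by (a).

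Next, $F_A'(t)=|A|^{-1}\int_Ar_y(0,A)\,dy\le\bar r(t)$. For fixed $A$ and $y$, the proportion of $x\in W_n$ with $A-y+x\subseteq W_n$ tends to $1$. So (a) and stationarity give $F'_{W_n}(t)\to\bar r(t)$. Hence $\bar r$ is nondecreasing, and both the limit and the supremum in (c) equal $\int_0^t\bar r$. Since $q\le\bar r\le1$, (c) follows. □

LEMMA 2. *For $t,u\ge0$ and $0<x\le1$,*
$$F(t)\ge tq\,e^{\lambda\mathsf E[S;\,S>u]}-\lambda\mathsf P(S>u),\tag{2.4}$$
$$\liminf_nF_{W_n}(-t)\ge-tqe^{-x}-xa_*.\tag{2.5}$$
*In particular, $F(t)\ge t-\lambda_+$.*

PROOF. Let $g\ge-1$ be bounded and measurable. Multiply the intensity of the grains with germs in $W_n$ by $1+g(|K|)$. The new law has relative entropy $|W_n|\lambda\mathsf Eh(g(S))$, where $h(g)=(1+g)\log(1+g)-g$. Under it, $y$ is vacant with probability $q\exp\{-\lambda\mathsf E[g(S)|\Xi_0\cap(y-W_n)|]\}$. The average of $\mathsf E|\Xi_0\setminus(y-W_n)|$ over $y\in W_n$ tends to $0$ by dominated convergence. The entropy inequality therefore gives, for all real $s$,
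$$\liminf_nF_{W_n}(s)\ge sq\,e^{-\lambda\mathsf ESg(S)}-\lambda\mathsf Eh(g(S)).$$
The choice $g=-\mathbf 1_{(u,\infty)}$ proves (2.4).

If $a>a_*$, then $m(a)>1$, so there is a bounded $g$ with $0\le g(S)\le e^{aS}-1$ and $\lambda\mathsf ESg(S)=x$. For this choice $h(g)\le g\log(1+g)\le aSg$. Letting $a\downarrow a_*$ proves (2.5). □

**3. Absolute integrability of the cumulant densities.** Like Heinrich's proof, the next argument uses the convolution algebra of Ruelle [(1969), Chapter 4] and an equation of Kirkwood–Salsburg type. Removing points in a fixed order is also the basis of the recursion of Michelen and Perkins (2023). The new features are that grains are removed and restored as well as points, and that the majorant is built from the partition function at a larger real activity.

LEMMA 3. *Let $\tau>0$, and let either $t=0$ or $t>\tau$. Let $\beta\ge(t+\tau)\bar r(t)$ satisfy $m(\beta)<\infty$. Put $\zeta=\tau/\beta$ if $t=0$, and $\zeta=2\tau/(t-\tau)$ if $t>\tau$. Then, with $\kappa=e^{\zeta m(\beta)}$,*
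$$\sum_{k\ge0}\frac{G_{k+1}}{k!}\Big(\frac\tau\kappa\Big)^k\le\kappa\,\bar r(t).\tag{3.1}$$
*In particular, $R\ge\tau/\kappa$.*

PROOF. Fix a bounded Borel set $W$. Consider sequences of bounded symmetric measurable functions on $W^k$, $k\ge0$, written as functions of finite configurations $Y$. Give them the product and seminorms
$$(f*g)(Y)=\sum_{X\subseteq Y}f(X)g(Y\setminus X),\qquad\|f\|_n=\sum_{0\le k<n}\frac{(\tau/\kappa)^k}{k!}\int_{W^k}|f(Y)|\,dY .$$
Every $f$ with $f(\varnothing)=1$ is invertible.

Put $w(K)=\zeta(e^{\beta|K|}-1)$, so that $\exp\int_{N_y}w\,d\mu=\kappa$. A *state* is a pair $(\alpha,A)$ with $A\subseteq W$ Borel, $\alpha\le\mu$ and $\int(1+w)\,d\alpha<\infty$. Define
$$\pi_{\alpha,A}(Y)=\mathbf 1\{Y\subseteq A\}e^{-(\mu-\alpha)(N_Y)},\qquad f_{\alpha,A}=\pi_{\alpha,A}*\pi_{0,W}^{-1},$$
$$U(\alpha,A)=\frac{Z(\alpha,A)}{Z(0,W)}\exp\Big\{\beta|W\setminus A|+\int w\,d\alpha\Big\}.$$
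We claim that, for all states and all $n$,
$$\|f_{\alpha,A}\|_n\le U(\alpha,A).\tag{3.2}$$

This implies the lemma. Indeed, take $\alpha=\mu|_{N_o}$. The moment–cumulant relation reads $q\pi_{\alpha,W}=c(o,\cdot)*\pi_{0,W}$, so $c(o,\cdot)=qf_{\alpha,W}$. By (2.2), $qU(\alpha,W)=\kappa r_o(0,W)$. Now let $n\to\infty$ and $W\uparrow\mathbb R^d$.

The claim is trivial for $n=0$. Assume it for some $n$, and let $A'\subseteq A$. Single out the point of $Y\setminus A'$ with the largest first coordinate. This gives, whenever the points of $Y$ have distinct first coordinates,
$$\pi_{\alpha,A}(Y)-\pi_{\alpha,A'}(Y)=\sum_{y\in Y\cap(A\setminus A')}e^{-(\mu-\alpha)(N_y)}\pi_{\alpha^y,A_y}(Y\setminus\{y\}).$$
Multiplying by $\pi_{0,W}^{-1}$ gives the same identity with $f$ in place of $\pi$. By (2.2),
$$e^{-(\mu-\alpha)(N_y)}U(\alpha^y,A_y)\le\kappa\,r_y(\alpha,A_y)U(\alpha,A_y).$$
The induction hypothesis therefore yields
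$$\|f_{\alpha,A}-f_{\alpha,A'}\|_{n+1}\le\tau\int_{A\setminus A'}r_y(\alpha,A_y)U(\alpha,A_y)\,dy.\tag{3.3}$$
Differentiating as in (2.3), we also have
$$U(\alpha,A)-U(\alpha,A')=\int_{A\setminus A'}\big(t\,r_y(\alpha,A_y)-\beta\big)U(\alpha,A_y)\,dy.\tag{3.4}$$

For states $s,s'$ write $s\to s'$ if $\|f_s-f_{s'}\|_{n+1}\le U(s)-U(s')$. This relation is transitive. Since $\|f_{0,W}\|_{n+1}=1=U(0,W)$, it suffices to prove $(\alpha,A)\to(0,W)$ for every state. We do so in three steps. Put $\gamma=\zeta\beta/\tau$ and $B(A)=\{y\in A:r_y(\alpha,A)>\gamma\}$.

*Step 1: removing points.* We find $\tilde A\subseteq A$ with $(\alpha,A)\to(\alpha,\tilde A)$ and $B(\tilde A)=\varnothing$. If $t=0$, then $\gamma=1$ and $\tilde A=A$ will do.

Otherwise $\gamma=2\beta/(t-\tau)$. Take $E=B(A)$ if $|B(A)|\le t^{-1}\log2$. If not, take a Borel set $E\subset B(A)$ of measure $t^{-1}\log2$. Let $A'=A\setminus E$. For $y\in E$, the first expression in (2.2) gives
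$$r_y(\alpha,A_y)\ge e^{-t|E|}r_y(\alpha,A)\ge\beta/(t-\tau).$$
So (3.3) and (3.4) show that $(\alpha,A)\to(\alpha,A')$. By Lemma 1(a), $B(A')\subseteq B(A)\setminus E$. Finitely many repetitions produce $\tilde A$.

*Step 2: restoring grains.* Suppose $B(A)=\varnothing$. For $0\le\theta\le1$,
$$\partial_\theta\pi_{\theta\alpha,A}(Y)=\alpha(N_Y)\pi_{\theta\alpha,A}(Y)=\int(\pi_{\theta\alpha,A}-\pi_{\theta\alpha,A\setminus K})(Y)\,\alpha(dK).$$
Hence $\partial_\theta f_{\theta\alpha,A}=\int(f_{\theta\alpha,A}-f_{\theta\alpha,A\setminus K})\,\alpha(dK)$. Apply (3.3) with $A'=A\setminus K$. Lemma 1(a) gives $r_y(\theta\alpha,A_y)\le\gamma$, and monotonicity of $Z$ gives $U(\theta\alpha,A_y)\le e^{\beta|A\setminus A_y|}U(\theta\alpha,A)$. Moreover
$$\tau\gamma\int_{A\cap K}e^{\beta|A\setminus A_y|}\,dy=\zeta(e^{\beta|A\cap K|}-1)\le w(K).$$
Consequently
$$\|f_{\alpha,A}-f_{0,A}\|_{n+1}\le\int w\,d\alpha\int_0^1U(\theta\alpha,A)\,d\theta\le U(\alpha,A)-U(0,A),$$
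where the last inequality holds because $Z(\theta\alpha,A)$ is nondecreasing in $\theta$. Thus $(\alpha,A)\to(0,A)$.

*Step 3: restoring points.* By the choice of $\beta$, we have $\beta-t\,r_y(0,\cdot)\ge\tau r_y(0,\cdot)$. So (3.3) and (3.4), applied to the pair $A\subseteq W$, give $(0,A)\to(0,W)$. This completes the induction. □

The case $t=0$ already enlarges Heinrich's disk for all parameter values. Indeed $m(a/2)\le\lambda M(a)/a$ and $m$ is convex. The choice $\tau=\beta=a^2/(2a+2\lambda M(a))$ therefore gives $R\ge a^2/(2e(a+\lambda M(a)))$.

**4. Upper bounds for the pressure.** Suppose first that $S$ is bounded. On the event that $\Xi_0$ is not contained in the centered ball of radius $n$, replace it by the centered ball of volume $S$. The law of $S$ is unchanged, and by (2.1) each $F_A(t)$ converges to its original value as $n\to\infty$. Since $F=\sup_AF_A$, *an upper bound on $F(t)$ in terms of $\lambda$ and the law of a bounded $S$ need only be proved for grains contained in a fixed ball*.

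For such grains, consider the model of intensity $\theta\lambda$, $0\le\theta\le1$, on the torus $\mathbb T=\mathbb R^d/\ell\mathbb Z^d$ with $\ell$ large. Put
$$\Phi(\theta,t)=|\mathbb T|^{-1}\log\mathsf Ee^{t|\mathbb T\setminus\Xi|}.$$
This function is smooth, and convex in $t$. With subscripts for partial derivatives, $te^{-\theta D}\le\Phi\le t\Phi_t\le t$. In this section $o(1)$ refers to $\ell\to\infty$.

The concavity argument in the next proof is borrowed from the theory of sumsets in connected groups [see Ruzsa (1992) and Tao (2018), Section 2].

LEMMA 4. *We have $F(t)\le\liminf_\ell\Phi(1,t)$. For every measurable $b=b(S)\in[0,S]$,*
$$-\Phi_\theta\ge\lambda\mathsf E\big[1-e^{-(S-b)\Phi}\big]+\Phi_t\,\lambda\mathsf E\big[(1-e^{-tb})e^{-(S-b)\Phi}\big]-\frac{t\lambda\mathsf ES^2}{|\mathbb T|}.\tag{4.1}$$

PROOF. Write $Z(A)=\mathsf Ee^{t|A\setminus\Xi|}$ for $A\subseteq\mathbb T$, and put
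$$\delta(B)=\log Z(\mathbb T)-\log Z(\mathbb T\setminus B),\qquad\Gamma(s)=\inf_{|B|=s}\delta(B)-s\Phi .$$
Lemma 1(b) holds on the torus with the same proof, so $\delta(B\cup B')+\delta(B\cap B')\le\delta(B)+\delta(B')$. Also $\delta$ is translation invariant, and $|\delta(B)-\delta(B')|\le t|B\triangle B'|$. Hence $\Gamma$ is continuous, $\Gamma(s)\le ts$ and $\Gamma(0)=\Gamma(|\mathbb T|)=0$.

Let $|B|=s\in(0,|\mathbb T|)$. The continuous function $x\mapsto|B\cap(B+x)|$ equals $s$ at the origin and has mean $s^2/|\mathbb T|$. As $\mathbb T$ is connected, it takes every value in between. Choosing $B'=B+x$, we obtain
$$\Gamma(s-h)+\Gamma(s+h)\le2\Gamma(s)\qquad(0\le h\le s-s^2/|\mathbb T|).$$
So $\Gamma$ is concave, and therefore nonnegative. Applied to $B=\mathbb T\setminus A$, this says that $\log Z(A)\le|A|\Phi$. For a fixed bounded $A$ and large $\ell$, $Z(A)$ is the same on the torus as in $\mathbb R^d$. The first assertion follows.

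For $b\le s$, concavity gives $\Gamma(s)\ge(1-s/|\mathbb T|)\Gamma(b)\ge\Gamma(b)-ts^2/|\mathbb T|$. Hence
$$\delta(\Xi_0)\ge(S-b)\Phi+\inf_{|B|=b}\delta(B)-tS^2/|\mathbb T|.$$
Under the law $\tilde{\mathsf P}$ tilted by $e^{t|\mathbb T\setminus\Xi|}$, each point is vacant with probability $\Phi_t$. If $|B|=b$, then $|B\setminus\Xi|$ lies in $[0,b]$ and has mean $b\Phi_t$. By convexity,
$$e^{-\delta(B)}=\tilde{\mathsf E}e^{-t|B\setminus\Xi|}\le1-\Phi_t(1-e^{-tb}).$$
Finally, differentiating the Poisson expectation in its intensity gives $-\Phi_\theta=\lambda\mathsf E[1-e^{-\delta(\Xi_0)}]$. Inserting the last two displays proves (4.1). □

We apply (4.1) along curves on which the activity grows together with the intensity.

LEMMA 5. *Let $v>0$, $\lambda_v=\lambda\mathsf P(S\ge v)>0$ and $\varepsilon=e^{-\lambda_vv/4}$. Then every PGM satisfies $F(\lambda_v(1-\varepsilon))\le2\varepsilon/v$.*

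PROOF. Discard the grains of volume less than $v$, and intersect each remaining grain with a centered ball so that its volume becomes $v$. This can only increase $F$. We may thus assume $S=v$ and $\lambda_v=\lambda$, and pass to the torus.

Let $t(\theta)$ solve
$$t'=\lambda(1-e^{-tv/2})e^{-fv/2},\qquad t(0)=\lambda/2,\qquad\text{where }f(\theta)=\Phi(\theta,t(\theta)).$$
Then $f(0)=\lambda/2$ and $\lambda/2\le t\le3\lambda/2$. By (4.1) with $b=v/2$,
$$f'\le-\lambda(1-e^{-fv/2})+o(1).$$
So $y=e^{fv/2}-1$ satisfies $y'\le-\lambda vy/2+o(1)$. Since $y(0)\le1/\varepsilon$, we get $y(1)\le\varepsilon+o(1)$ and $f(1)\le2\varepsilon/v+o(1)$. Moreover
$$(t-f)'\ge\lambda(1-e^{-(t+f)v/2})-o(1)\ge\lambda(1-\varepsilon)-o(1),$$
so $t(1)\ge\lambda(1-\varepsilon)-o(1)$. As $0\le\Phi_t\le1$, the lemma follows. □

LEMMA 6. (a) *Every PGM satisfies $\chi\le\frac12\lambda\mathsf ES^2$.*

(b) *Suppose $S\le\bar s$ almost surely, and $u\le u_0(1+\psi(u))^{3/2}$ for $0\le u\le\bar s$. Then $\chi\le400u_0$.*

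PROOF. (a) For bounded $S$, (4.1) with $b=0$ gives $\Phi_\theta\le-D\Phi+\frac12\lambda\mathsf ES^2\,\Phi^2+o(1)$. This means $\partial_\theta(e^{-\theta D}/\Phi)\ge-\frac12\lambda\mathsf ES^2-o(1)$. Integration yields $q/F(t)\ge1/t-\frac12\lambda\mathsf ES^2$. In general, discard the grains of volume greater than $n$, which increases $F$, and let $n\to\infty$.

(b) If $tu_0>1/400$, then trivially $1/t-q/F(t)\le400u_0$. So let $\epsilon=tu_0\le1/400$, and pass to the torus. Put
$$\theta_0=\min(1,4/D),\qquad t_\theta=t\max(\theta,\theta_0)^2,\qquad f=\Phi(\theta,t_\theta),\qquad g=\log(fe^{\theta D}/t_\theta).$$
Thus $g(0)=0$ and $g\ge0$. Let $u(\theta)=0$ for $\theta\le\theta_0$. For $\theta>\theta_0$, let $u(\theta)\le\bar s$ solve $\psi(u(\theta))=4/\theta$. We use (4.1) with $b=\min(S,u(\theta))$.

By hypothesis $u(\theta)\le u_0(5/\theta)^{3/2}$ and $\bar s\le u_0(1+D)^2$. Also $\max(\theta,\theta_0)(1+D)\le5(1+\theta D)$. Hence, as long as $g\le1$,
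$$t_\theta u(\theta)\le12\epsilon\sqrt\theta,\qquad f\bar s\le25e\,\epsilon(1+\theta D)^2e^{-\theta D}\le\tfrac14.\tag{4.2}$$
The coefficient $V$ of $\Phi_t$ in (4.1) then satisfies, for $\theta\ne\theta_0$,
$$V\ge t_\theta\lambda\mathsf E\big[b\big(1-\tfrac12t_\theta b-(S-b)f\big)\big]\ge\tfrac12t_\theta\psi(u(\theta))=t_\theta'.$$
Since $\Phi_t\ge f/t_\theta$, we conclude that
$$f'\le-\lambda\mathsf E[1-e^{-(S-b)f}]-(V-t'_\theta)f/t_\theta+o(1).$$
Now use $1-e^{-x}\ge x-x^2/2$ and the first lower bound on $V$. The first-order terms cancel against $D$, leaving
$$g'\le\tfrac12\lambda\mathsf E\big[t_\theta b^2+(S^2-b^2)f\big]+o(1)\le24\epsilon\,\theta^{-1/2}+\tfrac12Df\bar s+o(1).$$
By (4.2) and $\int_0^\infty(1+x)^2e^{-x}dx=5$, integration gives $g\le218\epsilon+o(1)$. For large $\ell$ this is less than $1$, so the bound persists up to $\theta=1$. Therefore $F(t)\le qte^{218tu_0}$, and $1/t-q/F(t)\le218u_0$. □

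LEMMA 7. *Every PGM satisfies $\chi\le10^5J$.*

PROOF. Suppose $\Xi$ is the union of two independent PGMs with characteristics $q^{(i)},F^{(i)},\chi^{(i)}$, $i=1,2$. Conditioning on the second and using $F=\sup_AF_A$ gives $F\le F^{(2)}\circ F^{(1)}$. Hence
$$\chi\le\chi^{(1)}+q^{(1)}\chi^{(2)}.\tag{4.3}$$
We split the grains by volume into blocks to which Lemma 6(b) applies. Grains of volume zero may be ignored.

Put $s_0=0$. Given $s_{i-1}$, let
$$\psi_i(u)=\lambda\mathsf E[\min(u,S);\,S>s_{i-1}],\qquad q_i=\exp\{-\lambda\mathsf E[S;\,S\le s_{i-1}]\}.$$
If $\psi_i(\infty)<2$, stop and set $I=i$. Otherwise define $u_i$ by $\psi_i(u_i)=1$, and let $s_i$ be the first $u>u_i$ with $\psi_i(u)=(u/(2u_i))^{2/3}$.

At this first crossing, $\psi_i'(s_i-)\le\frac23\psi_i(s_i)/s_i$. Since $\psi_i$ is linear on $[0,s_{i-1}]$, it follows that $s_i>s_{i-1}$. By concavity it also follows that $\lambda\mathsf P(S>s_i)\le\frac23\psi_i(u)/u$ for $0<u\le s_i$.

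The $i$th block consists of the grains with $s_{i-1}<S\le s_i$. On $[0,s_i]$ its function $\psi$ is
$$\tilde\psi_i(u)=\psi_i(u)-u\lambda\mathsf P(S>s_i)\ge\psi_i(u)/3.$$
Since $u\le2u_i\psi_i(u)^{3/2}$ on $[u_i,s_i]$, we get $u\le11u_i(1+\tilde\psi_i(u))^{3/2}$ on $[0,s_i]$. Furthermore $q_{i+1}\le e^{-1/3}q_i$, so the construction stops. By (4.3) and Lemma 6,
$$\chi\le4400\sum_{i<I}q_iu_i+\tfrac12q_I\lambda\mathsf ES^2 .$$

The last term is at most $e^2J$, by (1.3) and $q_I\le e^2q$. For $i<I$ and $u\le u_i$ we have $\varphi(u)\ge(e^{-1}-e^{-2})q_i\ge q_i/5$. Summing a geometric series from the first index with $u\le u_i$ gives
$$\sum_{i<I}q_i\mathbf 1\{u\le u_i\}\le18\varphi(u).$$
Integration yields $\sum_{i<I}q_iu_i\le18J$, which proves the lemma. □

**5. Proofs of Theorems 1–3.** We use the inequality $\operatorname{Re}F_A(z)\le F_A(\operatorname{Re}z)\le|z|$, and the following consequence of the Borel–Carathéodory and Vitali theorems.

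(V) If analytic functions on a disk centered at $0$ have real parts uniformly bounded above, and converge on a nondegenerate real interval containing $0$, then they converge locally uniformly on the disk.

PROOF OF THEOREM 1. Put
$$H_1=q\Big(\chi+\frac{q\,m(a)}a\Big),\qquad\Delta_1=\chi+\frac{q(1+m(a))}a,\qquad t=\frac1{8\Delta_1}.$$
By the definition of $\chi$, $F(2t)\le2qt/(1-2t\chi)$. Lemma 1(c) then gives $\bar r(t)\le q(1+6t\chi)\le2q$.

Apply Lemma 3 with $\tau=t/2$ and $\beta=3qt\le a$, so that $\zeta=2$. By convexity, $m(\beta)\le\beta m(a)/a\le3/8$. Thus $\kappa\le1+4m(\beta)$ and $\tau/\kappa\ge t/5$. Subtracting $G_1=q$ in (3.1), we find
$$\sum_{k\ge2}\frac{G_k}{(k-1)!}\Big(\frac t5\Big)^{k-1}\le2q(\kappa-1)+\bar r(t)-q\le24tH_1.$$
Therefore
$$G_k\le120\,(k-1)!\,H_1(40\Delta_1)^{k-2}\qquad(k\ge2).\tag{5.1}$$
Lemma 7 now proves the cumulant bound, and the choice $a=a_*$ gives $R\ge\varrho/(2C)$.

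Next let $d=1$ and $\Xi_0=[0,S]$. Points $y_1<\dots<y_k$ are all vacant with probability $q\prod_ie^{-\psi(y_{i+1}-y_i)}$. Put $\Psi(s)=\int_0^\infty e^{-su-\psi(u)}du$. Summing the series (2.1) gives, for $\operatorname{Re}s>|z|$,
$$\int_0^\infty e^{-s\ell}\,\mathsf Ee^{z|[0,\ell]\setminus\Xi|}\,d\ell=\frac1s+\frac{qz}{s^2(1-z\Psi(s))}.\tag{5.2}$$
For real $z=t>0$ and $s>0$, the same computation shows that the integral is finite exactly when $t\Psi(s)<1$. Its abscissa of convergence is $F(t)$, so $t\Psi(F(t))=1$. Equivalently,
$$\frac1t-\frac q{F(t)}=\int_0^\infty e^{-F(t)u}\varphi(u)\,du.$$
This proves $\chi=J$.

Let $0<r<R_0$. By (V), $F_{[0,\ell]}$ converges on $|z|<r$ to an analytic extension of $F$, with $F(0)=0$ and $F'(0)=q$. For $z\ne0$ in this disk, the left side of (5.2) is analytic in the half-plane $\operatorname{Re}s>\operatorname{Re}F(z)$. So (5.2) continues $\Psi$ meromorphically to that half-plane. Since $\operatorname{Re}F$ has no minimum, the union of these nested half-planes contains the range of $F$. The identity theorem now gives $1/\Psi(F(z))=z$ on the disk. Hence $F$ is injective there.

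Koebe's growth theorem [Duren (1983), Chapter 2] therefore yields
$$\frac{q|z|}{(1+|z|/r)^2}\le|F(z)|\le\frac{q|z|}{(1-|z|/r)^2}\qquad(|z|<r).$$
The upper bound gives $J=\chi\le2/r$. The lower bound at $z=-r/5$, combined with (2.5) for $x=1$, gives $(\frac{25}{36}-e^{-1})qr/5\le a_*$. Thus $q/a_*\le16/r$, and $r\le18\varrho$. □

PROOF OF THEOREM 2. (i) Let $0<r<R_0$ and let $W$ be a large cube. Since $F_W(0)=0$ and $\operatorname{Re}F_W\le r$ on $|z|<r$, Carathéodory's inequality bounds the $k$th Taylor coefficient of $F_W$ by $2r^{1-k}$. So
$$|F_W(z)-qz|\le4|z|^2/r\qquad(|z|\le r/2).$$
At $z=pr/8$, the bound $F(t)\ge t-\lambda$ gives $p^2r/16\le\lambda$. At $z=-qr/16$, (2.5) with $x=1$ gives $q^2r/42\le a_*$. The equivalences follow from this and Theorem 1.

(ii) Fix $0<x<1$ and apply Lemma 3 with $t=0$ and $\tau=\beta=xa_*$. By Hölder's inequality, $m(xa_*)\le D^{1-x}(1+D)^x\to0$. Hence $\liminf R/a_*\ge1$.

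Suppose that $R_0>w_1a_*$, for a fixed $w_1>1$, along a sequence of models with $p\to0$. Fix $w_0\in(1,w_1)$, and then $x\in(0,1]$ so small that $c:=w_0(1-e^{-x})-x>0$. By (2.5), for each model we can choose a cube $W$ such that
$$f(w)=w+F_W(-a_*w)/a_*$$
is analytic on $|w|<w_1$ and $f(w_0)\ge c/2$. Now $\operatorname{Re}f\le w_1$, and Jensen's inequality gives $pw\le f(w)\le0$ for real $w\le0$. So $f\to0$ by (V), a contradiction.

(iii) Choose $v>0$ with $\lambda_v>\frac23\lambda_+$, and let $\varepsilon$ be as in Lemma 5. Put
$$\omega=\varepsilon^{1/3},\qquad t_1=\lambda_v(1-\varepsilon),\qquad t=(1-\omega)t_1,\qquad\tau=(1-\omega)t.$$
Lemmas 1(c) and 5 give $\bar r(t)\le2\omega^2/(vt_1)$. So Lemma 3 applies for large $\lambda$ with $\beta=4\omega^2/v$ and $\zeta\le2/\omega$. By (1.1), $m(\beta)=O(\lambda\omega^2)$, whence $\log\kappa=O(\lambda\omega)$. Thus
$$R\ge\lambda_v\big(1-O(\lambda e^{-\lambda_vv/12})\big),\tag{5.3}$$
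with a constant depending only on $v$ and the law of $S$.

Put $h=\lambda_+-t_1$. For large $\lambda$ we have $\lambda_v\varepsilon\le h\le t_1$. Suppose that $R_0>t_1+3h$ along a sequence of models with $\lambda\to\infty$. Lemma 2 gives $F(t_1+2h)\ge h$. So for each model we can choose a cube $W$ such that
$$f(w)=F_W(t_1+hw)/h$$
is analytic on $|w|<3$ and $f(2)\ge1/2$. By Lemma 5, $0\le f\le2/(v\lambda_v)$ on $[-1,0]$. Since $0\le F_W'\le1$ on the real axis, $\operatorname{Re}f\le3+2/(v\lambda_v)$. Again (V) gives $f\to0$, a contradiction. Hence, for large $\lambda$,
$$R_0\le t_1+3h=\lambda_++2(\lambda_+-\lambda_v)+2\lambda_v\varepsilon.\tag{5.4}$$
Letting $\lambda\to\infty$ and then $v\downarrow0$ in (5.3) and (5.4) proves the limits. If $S\ge v$ almost surely, then $\lambda_v=\lambda_+=\lambda$, and the explicit bounds follow. □

PROOF OF THEOREM 3. Since $H_1\le q\Delta_1$, (5.1) with $a=a_*$ gives $\Delta_*\le60\Delta_1\le120(\chi+q/a_*)$.

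Conversely, the cumulant expansion gives
$$|F_A(z)-qz|\le\frac{q\Delta_*|z|^2}{1-\Delta_*|z|}\qquad(|z|<1/\Delta_*).$$
Positive $z$ yield $\chi\le\Delta_*$. At $z=-1/(5\Delta_*)$, (2.5) with $x=1$ yields $(\frac34-e^{-1})q/(5\Delta_*)\le a_*$, so $q/a_*\le14\Delta_*$. This proves the first pair of inequalities.

In view of Lemma 7 and the proof of Theorem 1, it remains to show that $u\varphi(u)\le4\chi$. Letting $t\downarrow0$ in $\chi\ge1/t-q/F_{W_n}(t)$ gives $\chi\ge F''_{W_n}(0)/(2q)$. Since $c^{(2)}(o,x)\ge q^2\lambda\mathsf E|\Xi_0\cap(\Xi_0-x)|$, Fatou's lemma gives $\chi\ge\frac12q\lambda\mathsf ES^2$.

Put $D_u=\lambda\mathsf E[S;S>u]$ and $\nu=\lambda\mathsf P(S>u)$, so that $\varphi(u)=q(e^{D_u-u\nu}-1)$. If $D_u\le1$, then
$$u\varphi(u)\le2quD_u\le2q\lambda\mathsf ES^2\le4\chi.$$
If $D_u>1$, take $t=4\nu e^{-D_u}/q$ in (2.4). Then $F(t)\ge\frac34e^{D_u}qt\ge2qt$, so $\chi\ge1/(2t)$. Therefore $u\varphi(u)\le qe^{D_u}/(e\nu)\le8\chi/e\le4\chi$. □
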